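# Rigorous study of the fluctuation-induced first-order transition in the three-dimensional chiral $\phi^4$ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using Gaussian domination and integration by parts, we prove that the $2N$-component chiral $\phi^4$ model on the cubic lattice orders through a first-order transition whenever $v$ is small and $0<4u-v\le v/\log^5(4/v)$. This holds for every $N\ge2$, including the XY and Heisenberg cases. The order parameter jumps from exactly zero, and the paramagnetic susceptibility stays bounded up to the transition. The region contains arbitrarily weak first-order transitions. For the Hamiltonian simulated by Itakura we obtain the exact large-anisotropy limits of the transition point, the order-parameter jump and the latent heat. We also prove a first-order transition for every $v>0$ when $4u-v$ is small enough.

## I. Introduction

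The order of the transition in XY and Heisenberg antiferromagnets on the stacked triangular lattice (STA) has been debated for four decades; see [1] for reviews. Their effective Hamiltonian is the chiral $\phi^4$ model, with quartic couplings $u$ and $v$. Landau theory predicts a continuous transition throughout the stable region $0\le v<4u$, so any discontinuity must come from fluctuations.

Itakura [2] followed the renormalization-group (RG) flow of the lattice model numerically. He concluded that the transition is of first order for $N=2,3$, and that chiral fixed points appear at some $3<N_c<8$. Later estimates are $N_c=5.96(19)$ from the $\epsilon$-expansion [3], about 6 from functional methods [4], and $5.5(4)$ from simulations [5]. The conformal bootstrap gives $N_c>3.78$ under assumptions on the operator spectrum [6]. Large simulations of the Heisenberg STA have been read both for and against a first-order transition [7].

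These works infer a discontinuity from a runaway flow, a missing fixed point or finite-size data. The mechanism has long been known in perturbation theory [8], but to our knowledge it has not been proved for this model at any couplings. The closest rigorous work is that of Biskup and Chayes [9], who show that the magnetization nearly minimizes the mean-field free energy. Their method needs a high dimension or a strong mean-field transition. Other proofs treat strongly nonlinear or diluted spins [10].

The present work proves the discontinuity at strong anisotropy, including cases where the free-energy barrier per site tends to zero. We keep the idea of a forbidden interval from [9], but compare with the one-loop potential. The result does not reach the moderate anisotropy of the STA itself, and it gives no new bound on $N_c$.

Section II bounds the fluctuations, and Sec. III shows that only two kinds of phase can occur. The theorems are stated and completed in Sec. IV, and Sec. V concludes.

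## II. Control of the fluctuations

### A. Chiral $\phi^4$ model

Each site of $\mathbb Z^3$ carries a field $\phi=(\phi_a,\phi_b)\in\mathbb R^n$, where $n=2N\ge4$. The Hamiltonian is

$$H=\frac12\sum_{\langle xx'\rangle}|\phi_x-\phi_{x'}|^2+\sum_xV(\phi_x),\qquad V=\frac r2|\phi|^2+W,\qquad W=g|\phi|^4+wQ, \tag{1}$$

with $Q=q_1^2+q_2^2$, $q_1=\phi_a^2-\phi_b^2$ and $q_2=2\phi_a\cdot\phi_b$. The couplings of [2] are $u=g+w$ and $v=4w$.

Write $q_i=\phi\cdot S_i\phi$ with $S_i$ symmetric. The vectors $S_1\phi$ and $S_2\phi$ are orthogonal and have length $|\phi|$. The zeros of $Q$ are the chiral configurations, with $\phi_a\perp\phi_b$ and $|\phi_a|=|\phi_b|$.

Until Sec. IV C we assume that $w$ is small and

$$0<g\le w/L^5,\qquad L=\log(1/w). \tag{2}$$

Constants $c,C$, and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$, do not depend on $r,g,w$. The symbol $o(\cdot)$ refers to $w\to0$. The norm $\|\cdot\|_p$ is the $L^p$ norm for random variables and the $\ell^p$ norm for lattice functions.

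Let $\omega(k)=2\sum_i(1-\cos k_i)$, and let $\int_k$ be the normalized integral over the Brillouin zone. Put $G=(-\Delta)^{-1}$ and $G_0=\int_k\omega^{-1}=0.2527\ldots$. Define

$$\tau=r+G_0\,[16w+(4n+8)g],\qquad t=\frac{\tau}{16w},\qquad \gamma=\frac g{64w^2}. \tag{3}$$

Colons denote Wick ordering with variance $G_0$. With $\mathcal V(m)=\tau|m|^2/2+W(m)$ we have the polynomial identity

$$V(m+\xi)=\text{const}+\sum_{j=0}^4\frac1{j!}\,\mathcal V^{(j)}(m)\,{:}\xi^j{:}\ . \tag{4}$$

### B. States

Let $p(V)$ be the limit of $\log Z$ per site on even tori. A *state* is a translation-invariant Gibbs measure that satisfies

$$\langle e^{h\cdot\phi}\rangle\le e^{h\cdot Gh/2}\quad\text{for finitely supported }h\text{ with }\textstyle\sum_xh_x=0, \tag{5}$$

$$\big\langle e^{-\sum_xP_x(\phi_x)}\big\rangle\le\exp\sum_x\,[\,p(V+P_x)-p(V)\,] \tag{6}$$

for any finite family of polynomials $P_x$ of degree at most two.

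These are Gaussian domination [11] and the chessboard estimate [12]. Their torus versions hold for any stable single-site potential. Hence all limits of periodic measures are states, including limits with a vanishing external field. By (6), states have locally uniform exponential moments. States at convergent parameters therefore have a subsequence converging, with all moments, to a state.

An ergodic state is called *pure*. Almost every ergodic component $\nu$ of a state is again a state. Indeed, write (5) or (6) as $\langle X\rangle\le b$. Applying the same inequality to $k$ distant translates of $X$ and using the ergodic theorem, we find that the mean of $\nu(X)^k$ is at most $b^k$. Letting $k\to\infty$ gives $\nu(X)\le b$ almost surely, and a countable dense family of $X$ suffices.

For a pure state put

$$m=\langle\phi_0\rangle,\qquad \xi=\phi-m,\qquad y=8w|m|^2,\qquad \Gamma=G_0-\langle\xi_0\xi_0^T\rangle .$$

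Spreading a compensating source over a large box shows that (5) holds for $\xi$ without the condition $\sum h_x=0$. Thus the spectral density satisfies $\hat G(k)\le1/\omega(k)$, and $\Gamma\ge0$. By the Sobolev inequality,

$$\|h\cdot\xi\|_p\lesssim(h\cdot Gh)^{1/2}\lesssim\|h\|_{6/5}.$$

Let $F_x=V'(\phi_x)$ and $\delta_f=\partial_fH=(-\Delta f)\cdot\xi+f\cdot F$. Integration by parts gives

$$\langle\delta_f\,O\rangle=\langle\partial_fO\rangle . \tag{7}$$

Errors will be measured by a mass scale $M$. We call $M$ *admissible* for a pure state if

$$wL^2\le M\le1,\qquad M^2\ge\min(1,|\tau|+y). \tag{8}$$

### C. Quadratic observables

Let $X\ge0$ be a quadratic form in finitely many fields, and put $\Xi=X^{1/2}GX^{1/2}$. Writing $e^{\xi\cdot X\xi}$ as a Gaussian average of exponentials and applying (5) gives

$$\langle e^{\xi\cdot X\xi-\operatorname{tr}\Xi}\rangle\le e^{2\operatorname{tr}\Xi^2}\qquad\text{if }\|\Xi\|\le1/4 . \tag{9}$$

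The next lemma supplies the opposite tail.

**Lemma 1.** Let $M$ be admissible. For finitely supported $a_x\ge0$,

$$\log\Big\langle\exp\Big(-\sum_xa_x\,{:}|\xi_x|^2{:}\Big)\Big\rangle\lesssim\sum_x\big(Ma_x+a_x^{3/2}\big). \tag{10}$$

Moreover $\|\Gamma\|\lesssim M$. If $M<1$, then for every summable real $a$ and finite $p$,

$$\Big\|\sum_xa_xV''(\phi_x)\Big\|_p\lesssim M^2\|a\|_1+w\|a\|_{3/2}. \tag{11}$$

*Proof.* For $M=1$ the first two claims are trivial, so let $M<1$. Consider the torus measure with potential $V_s=V+s|\phi-m|^2$, where $s\ge0$. We omit terms that vanish as the volume grows. By (6) and integration in $s$, it suffices to show

$$nG_0-\langle|\phi_0-m|^2\rangle_s\lesssim M+\sqrt s .$$

Write $\langle(\phi_0-m)(\phi_0-m)^T\rangle_s=G_0-\Gamma_s+Z_s$, where $Z_s\ge0$ is the zero-mode contribution. The infrared bound gives $\Gamma_s\ge0$. Put $d=\operatorname{tr}\Gamma_s$. If $\operatorname{tr}Z_s\ge d$ there is nothing to prove.

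Otherwise $|\langle\phi_0-m\rangle_s|^2\le\operatorname{tr}Z_s\le d$, and (4) gives

$$R_s:=\|\langle V_s''\rangle_s\|\lesssim s+M^2+w|m|\sqrt d+wd\lesssim s+M^2+wd .$$

Equation (7) and Cauchy–Schwarz give $\hat G(k)\ge1/(\omega+R_s)$. Hence $d\lesssim\sqrt{R_s}$, and so $d\lesssim M+\sqrt s$. This proves (10). Letting $a\to0$ gives $\operatorname{tr}\Gamma\lesssim M$.

Next, every symmetric matrix $Z$ satisfies

$$\|Z\|\lesssim\max\big(-\operatorname{tr}Z,\ \max_e\,e\cdot Ze\big), \tag{12}$$

where $e$ runs over the unit vectors $e_\alpha$ and $(e_\alpha\pm e_\beta)/\sqrt2$. Take $Z=\sum a_x{:}\xi_x\xi_x^T{:}$ with $a\ge0$. The trace term is controlled by (10). The other terms are controlled by (9), because the Hardy–Littlewood–Sobolev inequality gives $\sum a_xa_{x'}G(x-x')^2\lesssim\|a\|_{3/2}^2$. Therefore $\|Z\|_p\lesssim M\|a\|_1+\|a\|_{3/2}$. Splitting $a$ by sign extends this to real $a$.

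Finally, $V''(\phi)=\mathcal V''(m)+W'''(m)\xi+\frac12W''''{:}\xi^2{:}$. The linear term contributes at most a constant times

$$w|m|\,\|a\|_{6/5}\le\big(M^2\|a\|_1\big)^{1/2}\big(w\|a\|_{3/2}\big)^{1/2},$$

and (11) follows. ∎

### D. Cubic and quartic observables

We use the equations of motion to control short distances, as is done for scalar $\phi^4_3$ in [13]. The correlation inequalities used there are not available for (1).

**Lemma 2.** Let $M$ be admissible. Let $Y=(B\xi)_0$, where $B$ is a real convolution operator with $\|\hat B(k)\|\lesssim M^2/(\omega+M^2)$. Then, componentwise,

$$\big|\langle{:}\xi_0^j{:}\,Y^i\rangle\big|\lesssim M^{(i+j)/2}\qquad(j\le3,\ i+j\le4). \tag{13}$$

*Proof.* By (5), $\|Y\|_p\lesssim M^{1/2}$, and the case $M=1$ is immediate. Let $M<1$.

We first bound the force. From (7) and the infrared bound,

$$\langle(f\cdot F)^2\rangle=f\cdot\langle V''\rangle f-\|\nabla f\|_2^2+\langle(\Delta f\cdot\xi)^2\rangle\le f\cdot\langle V''\rangle f . \tag{14}$$

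So $\|f\cdot F\|_2\lesssim M\|f\|_2$. For even $p$, (7) also gives $\|\delta_f\|_p^2\le(p-1)\|\partial_f^2H\|_{p/2}$. Using (11) and $\|f\|_3^2\lesssim\|f\|_2\|\nabla f\|_2$, we obtain

$$\|f\cdot F\|_p\lesssim\|\nabla f\|_2+M\|f\|_2 .$$

Let $G_M=(-\Delta+M^2)^{-1}$, and define

$$D_\alpha=\sum_xG_M(x)\frac{\partial}{\partial\phi_x^\alpha},\qquad \eta=\sum_xG_M(x)\,(M^2\xi_x-F_x).$$

Decompose $G_M=\sum_\mu f_\mu$, where $f_\mu=G_\mu-G_{2\mu}$ and $\mu=M,2M,4M,\dots$. Fourier transformation gives $\|f_\mu\|_2\lesssim\mu^{-1/2}$ and $\|\nabla f_\mu\|_2\lesssim\mu^{1/2}$. Interpolating the two force bounds between $L^2$ and $L^{56}$ gives

$$\|f_\mu\cdot F\|_{7/2}\lesssim(M/\mu)^{5/9}\mu^{1/2}=M^{1/2}(M/\mu)^{1/18}.$$

This is summable in $\mu$. The term $M^2G_M\xi$ is of the same type as $Y$. Hence $\|\eta\|_{7/2}\lesssim M^{1/2}$.

We have $\sum G_M^2\lesssim1/M$ and $\sum G_M^3\lesssim L$. By (11),

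$$\|D\eta\|_p=\Big\|\sum_xG_M(x)^2\,[M^2-V''(\phi_x)]\Big\|_p\lesssim M+wL\lesssim M .$$

Also, $DY$ is a constant of size $O(M)$.

Since $DH=\xi_0-\eta$, equation (7) reads $\langle\xi_0O\rangle=\langle(D+\eta)O\rangle$. Iterating it gives

$$\langle{:}\xi_0^j{:}_M\,Y^i\rangle=\langle(D+\eta)^jY^i\rangle,$$

where ${:}\ {:}_M$ is Wick ordering with variance $G_M(0)$. Hölder's inequality bounds every term on the right by $CM^{(i+j)/2}$, except the term $\langle(DD\eta)Y^i\rangle$, which occurs for $j=3$.

For that term use $DD\eta=-\sum_xG_M(x)^3\,W''''(m+\xi_x)$. For $i=0$ its mean is $O(wL|m|)=O(M^{3/2})$, by (8). For $i=1$ we get $O(wLM)=O(M^2)$, because $\langle Y\rangle=0$ and $|\langle\xi_xY\rangle|\le\int_k\|\hat B\|/\omega\lesssim M$.

Since $G_0-G_M(0)\lesssim M$, changing the Wick ordering preserves these bounds. ∎

Now $\langle F_0\rangle=0$ by (7). Multiplying by $m$ and using (4) and (13) gives the equation of state

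$$\tau|m|^2+4W(m)=\operatorname{tr}[\Gamma W''(m)]+O(w|m|M^{3/2}). \tag{15}$$

In particular,

$$|m|^2>M\quad\Longrightarrow\quad t+2\gamma y\lesssim M . \tag{16}$$

## III. Identification of the phases

### A. One-loop potential

Around a chiral configuration, $Q$ gives two modes the squared mass $y$. The corresponding one-loop potential [8] is

$$U(y)=ty+\gamma y^2-\Psi(y),\qquad \Psi(y)=\int_k\Big[\frac y\omega-\log\Big(1+\frac y\omega\Big)\Big]. \tag{17}$$

The function $\chi(y)=\Psi(y)/y=\int_0^1\Psi'(\theta y)\,d\theta$ is strictly concave and increases from $0$ to $G_0$. As $y\to0$, $\Psi''(y)\sim1/(8\pi\sqrt y)$, so $\chi(y)\sim\sqrt y/(6\pi)$.

Let $t_*$ be the maximum of $\chi(y)-\gamma y$, attained at $y_*>0$. At $t=t_*$ the potential has two degenerate minima, at $0$ and $y_*$. As $\gamma\to\infty$,

$$\sqrt{y_*}\sim\frac1{12\pi\gamma},\qquad t_*\sim\frac1{144\pi^2\gamma}. \tag{18}$$

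Put $y_0=\min(1,y_*)$ and $M_0=\sqrt{y_0}$. By (2) and (18),

$$t_*\asymp M_0\asymp\min(1,w^2/g)\gtrsim wL^5 . \tag{19}$$

**Lemma 3.** For admissible $M$, we have $q:=Q(m)^{1/2}\lesssim M$. If also $y\lesssim M^2$ and $y'\asymp M^2$, then

$$U(y)\le U(y')+O\big(|\tau|M+M^3/L\big). \tag{20}$$

*Proof.* Let $T$ be a convolution operator with summable kernel and almost everywhere positive symbol. Inside a box $\Lambda$, replace $\phi$ by $m'+T\xi$. With the exterior field fixed, this is an affine bijection with Jacobian $\det T_\Lambda$.

By the Gibbs property and Jensen's inequality, the mean change of $H$ is at least $\log\det T_\Lambda$. By concavity of the logarithm, this is at least $|\Lambda|\int_k\log\det\hat T$. Letting the box grow gives

$$\big\langle V(m'+(T\xi)_0)-V(\phi_0)\big\rangle+\frac12\int_k\omega\operatorname{tr}[(\hat T^2-1)\hat G]-\int_k\log\det\hat T\ \ge0 . \tag{21}$$

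By an $O(N)\times O(2)$ rotation, assume $m=(\alpha e_1,\beta e_2)$ with $\alpha\ge\beta\ge0$. Then $q=\alpha^2-\beta^2$, and the chiral unit vector $e=(e_1,e_2)/\sqrt2$ satisfies $\big|m-|m|e\big|\le q/|m|$ when $m\ne0$.

First take $T=1$ and $m'=|m|e$. By (4) and (13), inequality (21) gives

$$wq^2\lesssim wqM+w\,(q/|m|)\,M^{3/2}.$$

Together with $q\le|m|^2$, this yields $q\lesssim M$.

Next let $P$ be the projection onto the span of $S_1e$ and $S_2e$. Take

$$m'=\Big(\frac{y'}{8w}\Big)^{1/2}e,\qquad \hat T=1-P+\Big(\frac{\omega+y}{\omega+y'}\Big)^{1/2}P .$$

Lemma 2 applies with $B=T-1$. Expand the first term of (21) by (4), using ${:}(\xi+Y)^j{:}=\sum_i\binom ji{:}\xi^{j-i}{:}\,Y^i$.

- The terms of order zero give $\mathcal V(m')-\mathcal V(m)\le t(y'-y)+\gamma(y'^2-y^2)$.
- The linear terms have mean zero.
- The cubic terms are $O\big(w(|m|+|m'|)M^{3/2}\big)=O(M^3/L)$.
- In the quartic terms $\langle{:}\xi_0^4{:}\rangle$ cancels, leaving $O(wM^2)$.

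For the quadratic terms, $\mathcal V''(m)=yP$ and $\mathcal V''(m')=y'P$ up to $O(|\tau|+M^2/L^2)$. This error multiplies an expectation of size $O(M)$. The main quadratic terms and the gradient term sum to

$$\frac12\int_k\operatorname{tr}\Big[\big((\omega+y')\hat T^2-(\omega+y)\big)P\hat G\Big]-G_0(y'-y)=-G_0(y'-y).$$

Thus the unknown propagator $\hat G$ drops out. The determinant term equals $\int_k\log[(\omega+y')/(\omega+y)]$. Adding the contributions gives (20). ∎

### B. Forbidden interval

**Lemma 4.** Consider pure states with $w\to0$ and $t\ge0$, such that $t/M_0$ and $y/y_0$ are bounded.

(a) If $y\le y_0/2$, then $y=o(y_0)$ and $t\ge(1-o(1))t_*$.

(b) If $y\ge y_0/2$, $t\ge(1-o(1))t_*$ and $1/\gamma$ is bounded, then $y\sim y_*$ and $t\sim t_*$.

*Proof.* Pass to a subsequence along which $t/M_0\to\bar t$, $y/y_0\to\bar\sigma$, and $\gamma$ converges in $[0,\infty]$. Then $[\chi(\sigma y_0)-\gamma\sigma y_0]/M_0$ converges locally uniformly to a function $b(\sigma)$. For $\gamma\to\infty$ it is $(2\sqrt\sigma-\sigma)/(12\pi)$, and for $\gamma\to0$ it is $\chi(\sigma)$. In every case $b$ is strictly concave, increases on $[0,1]$, and has supremum $\lim t_*/M_0$.

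Apply (20) with $y'=\sigma y_0$, taking for $M$ a fixed multiple of $M_0$, capped at 1. The error is $o(M_0^3)$. Hence $\bar\sigma$ minimizes $\sigma\,[\bar t-b(\sigma)]$ over $\sigma\ge0$.

If $\bar\sigma=0$, this requires $\bar t\ge\sup b$. If $\bar\sigma>0$, comparison with $\sigma=0$ gives $\bar t\le b(\bar\sigma)$, and comparison with $\sigma=1$ then gives $\bar\sigma\ge1$. Both claims follow. ∎

From now on $M$ denotes the smallest admissible scale, unless stated otherwise.

**Lemma 5.** For small $w$, every pure state with $t\ge0$ is of one of two types:

- (P): $|m|^2\le M$ and $t\ge t_*/2$;
- (O): $y\ge y_0/2$ and $t+2\gamma y\lesssim M\lesssim\sqrt y$.

*Proof.* Suppose $|m|^2\le M$. Then $y\le8wM=o(M^2)$, so $M^2\lesssim\tau+w^2L^4$. If $t<t_*/2$ along a sequence $w\to0$, then (19) gives $y=o(y_0)$. This contradicts Lemma 4(a).

Suppose $|m|^2>M$. Then (16) gives $\tau=o(M^2)$, so $t+2\gamma y\lesssim M\lesssim\sqrt y+wL^2$. If $y<y_0/2$ along a sequence, Lemma 4(a) gives $y=o(y_0)$ and $t\gtrsim M_0$. This contradicts the last inequality. ∎

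### C. Paramagnetic phase

A small order parameter would still allow a continuous transition to precede the jump. The next lemma excludes this.

**Lemma 6.** For small $w$, a state of type (P) has $m=0$, and

$$\|\langle\phi_0\phi_x^T\rangle\|\le C_w\exp(-c_w|x|^{0.3}), \tag{22}$$

with constants independent of $r$ and $g$.

*Proof.* For such a state, (19) and the preceding proof give $M\gtrsim wL^{5/2}$ and $\tau\ge M^2/2$.

We use the standard dyadic cubes. *Cells* have side $\ell\in[1/M,2/M)$, and *blocks* have side in $[w^{-5},2w^{-5})$. Blocks are indexed by $b\in\mathbb Z^3$, with the sup norm. Write $f_E$ for the average of $f$ over a cube $E$. Define

$$\Theta_b=\max_E\ \max\big(l\,|\phi_E|^2,\ l\,\|(\phi\phi^T)_E-G_0\|\big),$$

where $E$ runs over the dyadic cubes in $b$ of side $l\le\ell$. This quantity is even in $\phi$ and bounds every $|\phi_x|^2$ in $b$. A block is *good* if $\Theta_b\le L^{5/4}$, and *bad* otherwise. Good cells are defined in the same way.

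*Step 1: bad blocks are rare.* Call a finite set $\mathcal B$ of nonadjacent blocks *sparse* if $\sum_{b'\in\mathcal B\setminus b}|b-b'|^{-1}\le1$ for each $b\in\mathcal B$. We claim that for such sets

$$\Big\langle\prod_{b\in\mathcal B}e^{c\Theta_b}\Big\rangle\le w^{-C|\mathcal B|}. \tag{23}$$

By (12) and $l|m|^2\le2$, we have $\Theta_b\lesssim1+\max X$. Here $X$ runs over at most $w^{-C}$ variables of the forms

$$l\,(e\cdot\xi_E)^2,\qquad l\,\big({:}(e\cdot\xi)^2{:}\big)_E,\qquad -l\,\big({:}|\xi|^2{:}\big)_E .$$

Choose one such variable in each block, and separate those of the third form by Cauchy–Schwarz. By (10) they contribute at most $C^{|\mathcal B|}$.

For the first two forms use (9). Before multiplication by $c$, the diagonal blocks of $\Xi$ have Hilbert–Schmidt norm $O(1)$, and the other blocks have norm $O(|b-b'|^{-1})$. Sparseness gives $\|\Xi\|\lesssim1$ and $\operatorname{tr}\Xi^2\lesssim|\mathcal B|$. The trace in (9) is $O(1)$ for each variable of the first form, and is already subtracted in the second. For small $c$ the contribution is again at most $C^{|\mathcal B|}$. Summing over the choices proves (23).

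*Step 2: convexity on good cells.* Let $h$ be the part of $H$ internal to one cell, and put $h_0=h-M^2\|\phi\|_2^2/8$. Let $\phi$ be good, let $\psi$ be a convex combination of good configurations, and put $d=\psi-\phi$. The second derivative of $h(\phi+sd)$ in $s$ is

$$\|\nabla d\|_2^2+\tau\|d\|_2^2+\sum_x\Big\{\tfrac12W''''[\phi\phi^T-G_0,d,d]+s\,W''''[\phi,d,d,d]+12s^2W(d)\Big\}.$$

The last term is nonnegative. To bound the other two terms in braces, let $d_l$ be the average of $d$ on dyadic cubes of side $l$. Then $|d_l|^2\le4L^{5/4}/l$, and the Poincaré inequality gives $\|d_l-d_{2l}\|_2\lesssim l\|\nabla d\|_2$. For $j=2,3$, telescope

$$d^{\otimes j}=d_\ell^{\otimes j}+\sum_{l<\ell}\big(d_l^{\otimes j}-d_{2l}^{\otimes j}\big).$$

The term of level $l$ is constant on cubes of side $l$, so its coefficient can be replaced by its average on those cubes. Each of the $O(L)$ levels therefore contributes at most

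$$Cw\,L^{5/4}\,l^{-1}\|d\|_2\,\|d_l-d_{2l}\|_2 .$$

The top term contributes at most $CwL^{5/4}M\|d\|_2^2$. For $0\le s\le1$ the total is

$$O\big(wL^{9/4}\big)\big(\|d\|_2\|\nabla d\|_2+M\|d\|_2^2\big)=o\big(\|\nabla d\|_2^2+M^2\|d\|_2^2\big).$$

Thus $h_0$ is convex on the segment, and $h_0(\phi)\ge h_0(\psi)+h_0'(\psi)\cdot(\phi-\psi)$. Averaging shows that $\sum p_ih_0(\phi^i)\ge h_0(\psi)$ whenever $\psi=\sum p_i\phi^i$ is a convex combination of good configurations.

Define $\tilde h(\psi)$ as $M^2\|\psi\|_2^2/8$ plus the infimum of these averages, with $\inf\emptyset=\infty$. Then $\tilde h$ is even and uniformly convex with constant $M^2/4$. It satisfies $\tilde h\ge h$, with equality on good configurations.

*Step 3: a cluster representation.* We now write the measure as a mixture whose free part is log-concave; see [14] for other uses of such mixtures. Fix a large integer $R$. Given $\phi$, declare each block with $0<|b|<R$ *free*, independently, with probability $\exp[-\sum_{\text{cells in }b}(\tilde h-h)]$. All other blocks with $|b|\le R$ are *pinned*. Every pinned block with $0<|b|<R$ is bad.

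Condition on the pinned set and on the field in $|b|\ge R$, and integrate out the free blocks. The density of the pinned fields is $e^{-\Phi}$ times even functions of single blocks. Here $\Phi$ is the free energy obtained from $\tilde h$ on the free cells and all bonds between cells. It is even under reversal of all pinned fields, including those at $|b|=R$.

For any values of the pinned fields, the free fields have Hessian at least $M^2/4$. Only adjacent cells are coupled, through a matrix of bounded norm. The Helffer–Sjöstrand formula [15] expresses their covariance through $(\mathcal L+\text{Hessian})^{-1}$, where $\mathcal L\ge0$ is the scalar Langevin operator.

Conjugate this operator by $\exp(cM^2\,\mathrm{dist})$, with distance from a given cell measured in cells. This changes it by at most $M^2/8$ in norm. Covariances are therefore at most $8M^{-2}\exp(-cM^2\,\mathrm{dist})$. The bound passes to the nonsmooth $\tilde h$ by convex approximation in each cell. Consequently, mixed derivatives of $\Phi$ between blocks at distance $\rho\ge1$ are at most $w^{-C}e^{-2(\rho-1)/w}$.

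Order the pinned blocks by increasing $\Theta_b$, breaking ties by a fixed rule. Let $\psi^{b,\rho}$ equal $\phi$ on the pinned blocks that precede $b$ and lie within distance $\rho$ of it, and zero elsewhere. Put

$$I_{b,\rho}=\Phi(\psi^{b,\rho}+\phi1_b)-\Phi(\psi^{b,\rho}),\qquad \Phi_{b,\rho}=I_{b,\rho}-I_{b,\rho-1}.$$

Up to a constant and the even one-block terms $I_{b,0}$, we have $\Phi=\sum_b\sum_{\rho\ge1}\Phi_{b,\rho}$. Each term is even and depends only on the ball $(b,\rho)$. It is a mixed second difference involving only fields with $|\phi_x|^2\le\Theta_b$. Hence

$$|\Phi_{b,\rho}|\le z_{b,\rho}:=w^{-C}\,\Theta_b\,e^{-(\rho-1)/w}.$$

Following Edwards and Sokal [16], declare each ball *closed* with probability $\exp(\Phi_{b,\rho}-z_{b,\rho})$, independently, and *open* otherwise. A ball is open with probability at most $2z_{b,\rho}$.

In the joint weight, a closed ball contributes $e^{-z_{b,\rho}}$, which is unchanged by reversing any block. An open ball contributes an even function of the fields it contains. Consider the cluster of intersecting open balls attached to block $0$. If it does not reach $|b|=R$, reversing all its pinned fields preserves the weight.

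Let $P_R$ be the probability that this cluster reaches $|b|=R$. By Cauchy–Schwarz, both $|m|$ and $\|\langle\phi_0\phi_x^T\rangle\|$, for $x$ outside the box, are at most $CP_R^{1/2}$.

*Step 4: the clusters are small.* By (23), open balls of radius at least $R/4$ centered at $0$ or on $|b|=R$ have total probability exponentially small in $R$. In their absence, the cluster contains a path across $R/4<|b|<3R/4$ covered by open balls with bad centers.

We select separated points of this path by the binary-tree construction of [17]. Take $10^k\le R/100<10^{k+1}$. Choose a root in $10^k\mathbb Z^3$ within distance $10^k/2$ of the path.

Suppose $x\in10^i\mathbb Z^3$ is within $10^i/2$ of the path. The path meets the spheres of radii $10^i$ and $2\cdot10^i$ about $x$. Rounding one point on each sphere to $10^{i-1}\mathbb Z^3$ gives two children. Leaves descending from different children are more than $10^i/2$ apart.

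This produces $2^k$ leaves on the path, and there are at most $C^{2^k}$ possible sets of leaves. The separation gives $\sum_{x'\ne x}|x-x'|^{-1}\le1/4$ for each leaf $x$. It also shows that a ball of radius $\rho$ contains at most $4\rho$ leaves.

Choose a covering ball for each leaf. In order of decreasing radius, greedily retain balls satisfying $|b_i-b_j|>2(\rho_i+\rho_j)$. Their fivefold enlargements cover all leaves, so $\sum\rho_i\ge2^k/20$. Their associated leaves satisfy $|x_i-x_j|\le\frac32|b_i-b_j|$, so the centers form a sparse set.

By (23), a given such family is open with bad centers with probability at most

$$\prod_iw^{-C}e^{-cL^{5/4}}e^{-(\rho_i-1)/w}\le\prod_iw^{\rho_i}.$$

Summing over sets of leaves and over families gives at most

$$C^{2^k}\,w^{2^k/40}\Big[1+\sum_{\rho\ge1}(2\rho+1)^3w^{\rho/2}\Big]^{2^k}\le e^{-2^k}$$

for small $w$. Since $2^k\gtrsim R^{0.3}$, both claims follow. ∎

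## IV. Results

### A. Weak-coupling case

**Theorem 1.** For each $N\ge2$ there is $w_0>0$ with the following property. If $w\le w_0$ and $0<g\le w/L^5$, there is a point $r_c$ such that:

1. For $r>r_c$, every pure state has $m=0$ and satisfies (22). In particular, the susceptibility stays bounded as $r\downarrow r_c$.

2. For $r<r_c$, every pure state has chiral order:
$$|m|^2\gtrsim\min\Big(\frac1w,\frac{w^3}{g^2}\Big),\qquad \frac{m_a^2m_b^2-(m_a\cdot m_b)^2}{|m|^4}=\frac14-O(L^{-10}).$$

3. At $r_c$ both kinds of state exist, and $\partial p/\partial r$ jumps by at least $c\min(1/w,w^3/g^2)$.

4. If $w\to0$ with $w^2/g$ bounded, then at $r_c$ we have $\tau\sim16wt_*$, and every ordered pure state has $|m|^2\sim y_*/(8w)$. If moreover $w^2/g\to0$, these become
$$\tau\sim\frac{64}{9\pi^2}\frac{w^3}{g},\qquad |m|^2\sim\frac{32}{9\pi^2}\frac{w^3}{g^2}. \tag{24}$$

*Proof.* By (6) and Jensen's inequality, $-\langle|\phi_0|^2\rangle/2$ is a subgradient of the convex function $p(r)$ in every state. Hence $\mathcal E=\langle|\phi_0|^2\rangle-nG_0$ is nonincreasing in $r$, whichever states are chosen.

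In a pure state $\mathcal E=|m|^2-\operatorname{tr}\Gamma$. Type (P) has $\mathcal E\le0$, by Lemma 6. Type (O) has $\operatorname{tr}\Gamma\lesssim\sqrt y=o(|m|^2)$, and hence $\mathcal E\ge y_0/(32w)$.

By Lemma 5, only type (O) occurs at $t=0$, and only type (P) occurs at large $t$. Monotonicity gives a single separating point $r_c$. It also gives $|m|^2\ge\mathcal E\ge y_0/(32w)$ for all $r<r_c$, including $t<0$. Limits of states from the two sides have pure components of types (P) and (O). With (19), this proves claims 1 and 3 and the first part of claim 2.

The ratio in claim 2 equals $(1-q^2/|m|^4)/4$. For $t\ge0$ we know that $M\lesssim\sqrt y$. For $t<0$ we use (14), which holds in every pure state and gives $\langle V''\rangle\ge0$. This implies $-\tau\lesssim y+wM$, and again $M\lesssim\sqrt y$. Lemma 3 now gives $q/|m|^2\lesssim w/\sqrt y\lesssim L^{-5}$.

For claim 4, take an ordered pure state at $r_c$. It satisfies $t+2\gamma y\lesssim\sqrt y$, so $y/y_0$ and $t/M_0$ are bounded. Lemma 4(a), applied to the coexisting paramagnetic state, gives $t\ge(1-o(1))t_*$. Lemma 4(b) then applies to the ordered state. Equation (24) follows from (18). ∎

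At the edge $g=w/L^5$ of the region, the jump of $|m|^2$ is of order $wL^{10}$, which tends to zero. The theorem therefore covers arbitrarily weak first-order transitions.

### B. The simulated Hamiltonian

In [2] the gradient term has coefficient $KN/2$, the potential is $\lambda(|\phi|^4-2|\phi|^2)+\lambda AQ$, and $K$ is varied. Put $j=KN/A$ and

$$U_j(s)=\lambda(s^2-2s)+\int_k\log\Big(1+\frac{8\lambda s}{j\omega}\Big).$$

For $s>0$ this decreases strictly in $j$. It is positive for all $s>0$ when $j$ is small, and takes negative values when $j\ge4G_0$. Let $j_*$ be the threshold between these behaviors. By Sec. III A, $U_{j_*}$ has exactly two minimizers, $0$ and some $s_*>0$.

**Theorem 2.** Fix $N\ge2$ and any $\lambda>0$. For all large $A$ there is a coupling $K_c$ at which a state with $m=0$ coexists with a chirally ordered state. As $A\to\infty$, in the normalization of [2],

$$\frac{NK_c}{A}\to j_*,\qquad |\langle\phi\rangle|^2\to s_*\ \text{ in the ordered state},\qquad K_c\,\Delta E\to2\lambda s_*(1-s_*)>0 .$$

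Here $\Delta E$ is the latent heat, that is, the difference between the two states in the energy per site conjugate to $K$.

*Proof.* Rescaling the field by $\sqrt{KN}$ gives (1) with

$$w=\frac{\lambda}{j^2A},\qquad g=\frac wA,\qquad t=G_0-\frac j4+O(1/A),\qquad \gamma=\frac{j^2}{64\lambda}.$$

With $s=jy/(8\lambda)$, which is the squared order parameter before rescaling, $U(y)$ tends to $U_j(s)$.

Take a compact interval of positive $j$ with $j_*$ in its interior. Condition (2) holds on it for large $A$. By Theorem 1, the system is paramagnetic at its left end and ordered at its right end. The sets of $j$ admitting each phase are closed, by compactness of states and the gap in $\mathcal E$. They cover the interval, so they meet. Claim 4 gives the first two limits.

By (7), $KE=N-\frac12\langle\xi_0\cdot F_0\rangle$ in the rescaled variables. Use (4), (13), (15) and Lemma 3 with $M=1$. They give

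$$\langle\xi_0\cdot F_0\rangle=\operatorname{tr}[(G_0-\Gamma)W''(m)]+o(1)=2y(G_0-t-2\gamma y)+o(1)=4\lambda s(1-s)+o(1).$$

This proves the third limit. It is positive because $U_{j_*}'(s_*)=0$ gives $2\lambda s_*(1-s_*)=\int_k y_*/(\omega+y_*)$. ∎

The three limits do not depend on $N$. For small $\lambda$, equation (18) gives

$$j_*=4G_0-\frac{\lambda}{9\pi^2G_0^2}+o(\lambda),\qquad s_*\sim\frac{\lambda}{18\pi^2G_0^3}\approx0.35\,\lambda ,$$

and the limiting dimensionless latent heat is approximately $0.70\,\lambda^2$.

### C. Case of arbitrary $v$

When $w$ is not small, a cruder comparison in the spirit of [9] still gives a discontinuity, although it does not identify the phases.

**Theorem 3.** For every $N\ge2$ and $w>0$, and all sufficiently small $g>0$, the function $p(r)$ fails to be differentiable at some $r$.

*Proof.* Constants may now depend on $w$. The gradients of $q_1$ and $q_2$ are orthogonal and have length $2|\phi|$. For large $|m|$, the coarea formula therefore gives two estimates:

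- $\int e^{-wQ(\phi)-|\phi-m|^2}d\phi\lesssim|m|^{-2}$;
- if $Q(m)=0$, the set $\{|\phi-m|\le1,\ Q(\phi)\le1\}$ has volume $\gtrsim|m|^{-2}$.

Suppose $p$ is differentiable everywhere. Then $-2p'$ is continuous with range $(0,\infty)$, so we may choose $r$ with $-2p'(r)=s:=g^{-1/2}$. On large tori the spatial mean of $|\phi|^2$ converges to $s$ in probability.

By the infrared bound and Markov's inequality, with probability at least $1/2$ the spatial mean of $|\phi-m|^2$ is also at most $C$ for some $m$. We may take $m$ in a finite set, independent of the volume, with $|m|^2\ge s/2$. Integrate over this event, dropping the gradient and $g$ terms. The first estimate gives

$$p\le-rs/2+|r|-\log s+C .$$

Confining all spins to the unit ball gives $p\ge-|r|-C$. For large $s$ it follows that $r<0$ and $|r|s\ge\log s$.

Confining them instead to the set in the second estimate, with $|m|^2=4s$, gives $p\ge|r|s-\log s-C$. Hence $|r|s\lesssim1$, which is a contradiction for small $g$. ∎

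## V. Conclusion

We have proved that fluctuations make the transition of the three-dimensional chiral $\phi^4$ model discontinuous near the whole stability boundary $v=4u$, for the XY and Heisenberg cases and for all larger $N$. At weak coupling the proved region is a wedge up to a logarithmic factor. There the paramagnet passes directly into the chiral phase, with no critical point before the jump. When $w^2/g$ is bounded, the one-loop values of the transition point and the jump are asymptotically exact. In this region the first-order behavior inferred in [2] holds in infinite volume, with no assumption about the RG flow.

Two questions remain open. The first is moderate anisotropy, which includes the STA and the values of $A$ actually simulated in [2]. Our thresholds have not been evaluated numerically, and our argument does not distinguish $N<N_c$ from $N>N_c$, so it cannot exclude a chiral fixed point there. The second is the removal of the logarithm in (2), which would give the strict continuum limit at fixed $v/u$.

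## References

[1] H. Kawamura, J. Phys.: Condens. Matter **10**, 4707 (1998); B. Delamotte, D. Mouhanna, and M. Tissier, Phys. Rev. B **69**, 134413 (2004).

[2] M. Itakura, J. Phys. Soc. Jpn. **72**, 74 (2003), cond-mat/0110306.

[3] M. V. Kompaniets, A. Kudlis, and A. I. Sokolov, Nucl. Phys. B **950**, 114874 (2020).

[4] C. A. Sánchez-Villalobos, B. Delamotte, and N. Wschebor, Phys. Rev. E **111**, 034104 (2025); C. A. Sánchez-Villalobos and A. Codello, arXiv:2612.37802.

[5] A. O. Sorokin, arXiv:2205.07199.

[6] M. Reehorst, S. Rychkov, B. Sirois, and B. C. van Rees, SciPost Phys. **18**, 060 (2025).

[7] V. T. Ngo and H. T. Diep, Phys. Rev. E **78**, 031119 (2008); Y. Nagano, K. Uematsu, and H. Kawamura, Phys. Rev. B **100**, 224430 (2019).

[8] S. Coleman and E. Weinberg, Phys. Rev. D **7**, 1888 (1973); B. I. Halperin, T. C. Lubensky, and S.-k. Ma, Phys. Rev. Lett. **32**, 292 (1974); J. Rudnick, Phys. Rev. B **18**, 1406 (1978).

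[9] M. Biskup and L. Chayes, Commun. Math. Phys. **238**, 53 (2003).

[10] A. C. D. van Enter and S. B. Shlosman, Phys. Rev. Lett. **89**, 285702 (2002); L. Chayes, S. B. Shlosman, and V. A. Zagrebnov, J. Stat. Phys. **98**, 537 (2000).

[11] J. Fröhlich, B. Simon, and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).

[12] J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[13] D. C. Brydges, J. Fröhlich, and A. D. Sokal, Commun. Math. Phys. **91**, 141 (1983).

[14] S. Buchholz, C. Cotar, and F. Schweiger, arXiv:2608.14526.

[15] B. Helffer and J. Sjöstrand, J. Stat. Phys. **74**, 349 (1994). The conjugation argument is from J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[16] R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988).

[17] P.-F. Rodriguez and A.-S. Sznitman, Commun. Math. Phys. **320**, 571 (2013); B. Ráth, Electron. Commun. Probab. **20**, no. 3 (2015).
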